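\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Cell}{\mathit{Cell}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Ar}{Ar}
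\numberwithin{equation}{section}

\begin{document}
\title[Classification of cellularizations and $t$-structures]{Classification of cellularizations and $t$-structures in stable homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nullity classes, among them all $t$-structures, in the category of modules over a connective commutative ring spectrum $E$ such that $\pi_0E$ is noetherian of finite Krull dimension. Each is given by a nullity class in the derived category of $\pi_0E$ together with localizing subcategories of certain categories of modules or of arrows. We prove that the non-degenerate $t$-structures on spectra correspond bijectively to those on $\D(\Z)$. We also prove that, up to bounded shifts, the $t$-structures and the cellularization functors on $\D(R)$ correspond to arbitrary functions $\Spec R\to\Z\cup\{\pm\infty\}$. As applications, we determine which cellularization functors preserve rings, and we make the classification explicit for stratified ring spectra such as connective complex $K$-theory.
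\end{abstract}
\maketitle

\section{Introduction}
The cellularization functors $\Cell_A$ and nullification functors $P_A$ of Farjoun and Bousfield \cite{Far96}, \cite{Bou94} measure how much of an object can be constructed from a given object $A$. Guti\'errez \cite{Gut12} studied them in triangulated categories. He showed that the objects annihilated by $P_A$ form the connective part of a $t$-structure, and that cellularizations preserve modules over connective rings but need not preserve rings. The objects annihilated by $P_A$ form the smallest class $\langle A\rangle$ that contains $A$ and is closed under coproducts, suspensions and extensions. Classes with these closure properties are called \emph{nullity classes}. The connective part of every $t$-structure is one of them.

It is natural to ask for a list of these functors. In the derived category $\D(R)$ of a commutative noetherian ring, the triangulated ones correspond to the subsets of $\Spec R$, by a theorem of Neeman \cite{Nee92}. Compactly generated $t$-structures on $\D(R)$ were classified in \cite{AJS10} and \cite{Hrb20}, nullity classes of bounded complexes with finitely generated homology in \cite{Sta10}, and $t$-structures over hereditary categories in \cite{SvR19}. In homotopy theory, Bousfield \cite{Bou94} classified the nullity classes of finite $p$-torsion suspensions. On the other hand, Stanley \cite{Sta10} found a proper class of $t$-structures both on $\D(\Z)$ and on spectra, and concluded that a classification without finiteness hypotheses is probably not feasible.

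In this paper we give a classification that imposes no condition on the generators. Let $E$ be a connective $E_\infty$ ring spectrum such that $R=\pi_0E$ is noetherian of finite Krull dimension $d$, and let $\T$ be the category of $E$-modules. The basic examples are the category of spectra and $\D(R)$. Following \cite{Nee18}, we call two classes \emph{equivalent} if each contains a suspension of the other.

In the first part we deal with $\D(R)$. A nullity class $\W$ determines a function
$$
f\colon\Spec R\longrightarrow\Z\cup\{\pm\infty\},\qquad f(\p)=\inf\{n\mid \Sigma^nk(\p)\in\W\},
$$
where $k(\p)$ is the residue field. We prove that every function occurs, and that $f$ determines $\W$ up to $d$ suspensions (Theorem~\ref{algebraic}). The number $d$ is optimal. Hence the $t$-structures on $\D(R)$, although they may form a proper class, fall into a set of equivalence classes, namely the functions $f$ modulo bounded differences. Neeman's theorem for $R$ is the case in which $f$ takes only infinite values.

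In the second part we pass to $\T$. One might expect a nullity class $\U$ to be determined by its restriction $\W$ to $\D(R)$ and by the two localizing subcategories $\bigcap_n\Sigma^n\U$ and $\loc(\U)$. This is false: in spectra, a continuum of inequivalent $t$-structures share these three invariants (Proposition~\ref{morava}). The missing invariant lives in a category of arrows. To a homology isomorphism $\varphi\colon F\to G$ we attach the object
$$
\Theta_n\varphi=F\times_G\tau_{\ge n}G.
$$
Suppose that $f(\p)$ is finite. Then the arrows $\varphi$ supported at $\p$ with $\Theta_{f(\p)}\varphi\in\U$ form a \emph{localizing} subcategory, even though $\U$ is not closed under desuspension. Our main result, Theorem~\ref{main}, says that $\W$ and one localizing subcategory for each prime form a complete set of invariants of $\U$, and that they can be prescribed independently. It has the following consequences.

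\begin{itemize}
\item[{\rm (i)}] Restriction is a bijection from the non-degenerate $t$-structures on $\T$ to those on $\D(R)$ (Theorem~\ref{nondeg}). In particular, the Postnikov $t$-structure is the only non-degenerate $t$-structure on spectra whose heart contains all the Eilenberg-Mac\,Lane spectra $HG$.
\item[{\rm (ii)}] The heart of any $t$-structure on $\T$ is the heart of a $t$-structure on $\D(R)$ (Proposition~\ref{aisles}).
\item[{\rm (iii)}] Up to equivalence, the cellularization functors that preserve rings are the functors $\Cell_{E\oplus B}$ with $\Sigma B\cong B$ (Theorem~\ref{rings}).
\item[{\rm (iv)}] If $\T$ is stratified, a $t$-structure on $\T$ amounts to one on $\D(R)$ and a finite choice at each periodic stratum $\K$ (Theorem~\ref{strat}). Over a prime where $f$ is finite there are five possibilities: of a nonzero object of $\K$, its connective cover and its desuspended Postnikov section, $\U$ contains none, exactly one, or all three.
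\end{itemize}

For spectra, Theorem~\ref{main} is a reduction to the triangulated case and not a list, since the localizing subcategories that appear in it are not known. Statement (i) does not depend on knowing them.

Several ingredients have precedents. Lemma~\ref{hurewicz} is a form of Bousfield's principle that $P_A$ and $P_{\Sigma A}$ differ only by Eilenberg-Mac\,Lane objects \cite{Bou94}, \cite{Bou96}. Section~\ref{secalg} is a quantitative version of Neeman's argument with residue fields. Stratification is lifted from $\pi_0E$ to truncated ring spectra in \cite{SW20}. The five possibilities in (iv) form the lattice that Antieau and Stevenson \cite{AS16} attach to the quiver $A_2$, in their classification of localizing subcategories of quiver representations over noetherian rings.

\section{Nullity classes and local cohomology}
Throughout, $E$ is a connective $E_\infty$ ring spectrum and $R=\pi_0E$ is noetherian of Krull dimension $d<\infty$. We denote by $\T$ the stable $\infty$-category of $E$-modules, by $\otimes$ its tensor product and by $F(-,-)$ its internal hom. Its homotopy category is a connective monogenic stable homotopy category in the sense of \cite{HPS97}. Grading is homological, and $\tau_{\ge n}$ and $\tau_{<n}$ are the usual truncations. There is a triangle
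$$
I\longrightarrow E\longrightarrow H\longrightarrow\Sigma I,
$$
where $I=\tau_{\ge1}E$ and $H=HR$. We identify $\D(R)$ with the category of $H$-modules and write $\otimes_R$ for its tensor product. Objects of $\D(R)$, such as $R$-modules, are viewed in $\T$ by restriction. For $X$ in $\T$, we view $H\otimes X$ in $\D(R)$ through the left factor. Statements about $\T$ apply to $\D(R)$ by taking $E=H$.

\begin{defn}
Let $\U$ be a full subcategory of $\T$ containing $0$.
\begin{itemize}
\item[{\rm (i)}] $\U$ is a \emph{nullity class} if it is closed under coproducts, suspensions and extensions. It is \emph{localizing} if it is also closed under desuspensions.
\item[{\rm (ii)}] A nullity class $\U$ is an \emph{aisle} if every $X$ fits into a triangle $U\to X\to V\to\Sigma U$ with $U\in\U$ and $V\in\U^\perp$. Here $\U^\perp$ consists of the objects that receive only the zero map from objects of $\U$.
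\item[{\rm (iii)}] $\U$ and $\U'$ are \emph{equivalent} if $\Sigma^c\U\subseteq\U'$ and $\Sigma^c\U'\subseteq\U$ for some $c\ge0$.
\end{itemize}
\end{defn}

Aisles are the same thing as connective parts of $t$-structures, and they are the nullity classes whose inclusion has a right adjoint \cite{KV88}. We write $\langle\mathcal S\rangle$ and $\loc(\mathcal S)$ for the nullity class and the localizing subcategory generated by $\mathcal S$. A nullity class generated by a set is an aisle \cite[Proposition 1.4.4.11]{Lur17}.

A nullity class $\U$ is closed under colimits and retracts. It is therefore closed under tensoring with connective objects, since these are built from $E$ by colimits. Likewise, a localizing subcategory is closed under tensoring with all objects. We set $\U^+=\bigcup_n\Sigma^{-n}\U$, which is a triangulated subcategory.

\begin{lem}
Let $\U$ be a nullity class. If $X\in\U^+$ and $H\otimes X\in\U$, then $X\in\U$.
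\label{hurewicz}
\end{lem}
\begin{proof}
Suppose that $\Sigma^{n+1}X\in\U$ with $n\ge0$. Since $\Sigma^{-1}I$ is connective, $I\otimes\Sigma^nX$ is in $\U$. So is $H\otimes\Sigma^nX$, and hence the extension $\Sigma^nX$. Now use descending induction on $n$.
\end{proof}

Let $\p$ be a prime of $R$ of height $h$. Let $\T_\p$ be the localizing subcategory of objects whose homotopy groups are $R_\p$-modules in which every element is killed by a power of $\p$. It is closed under truncations. Choose $x_1,\dots,x_h\in\p$ such that $\p$ is minimal over $(x_1,\dots,x_h)$, and put
$$
\Gamma_\p=\Sigma^{-h}E_\p\otimes E/x_1^\infty\otimes\cdots\otimes E/x_h^\infty,\qquad\Gamma_\p X=\Gamma_\p\otimes X,
$$
where $E/x^\infty$ is the cofibre of $E\to E[1/x]$. We use the following standard properties of local cohomology; see \cite{BIK08} and \cite[\S3]{BIK11}.
\begin{itemize}
\item[($\Gamma$1)] $\Sigma^d\Gamma_\p$ is connective.
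\item[($\Gamma$2)] $\Gamma_\p X\in\T_\p$ for every $X$. Moreover, $\Gamma_\p X\cong X$ if $X\in\T_\p$, and $\Gamma_\p X=0$ if $X\in\T_\q$ with $\q\ne\p$.
\item[($\Gamma$3)] Every $X$ has a finite filtration with layers $\bigoplus_{\mathrm{ht}\,\p=h}\Gamma_\p X$ for $0\le h\le d$.
\end{itemize}
The filtration in ($\Gamma$3) is given by local cohomology with support in the primes of height at least $h$. Its layers split because there are no inclusions between distinct primes of equal height.

Let $\eta_X\colon X\to LX$ be Bousfield localization with respect to $H\otimes-$. The functor $L$ is triangulated.

\begin{lem}
Bounded below objects are $L$-local. If $H\otimes X$ is $m$-connective, then $LX$ is $m$-connective. If, in addition, $X\in\T_\p$, then $LX\in\T_\p$.
\label{completion}
\end{lem}
\begin{proof}
Assume that $H\otimes X$ is $m$-connective. Let $Q_n$ be the cofibre of $I^{\otimes n}\to E$, so that $Q_0=0$, and let $\widehat X=\lim_nX\otimes Q_n$. The fibre of $X\otimes Q_{n+1}\to X\otimes Q_n$ is the $(m+n)$-connective $H$-module $H\otimes I^{\otimes n}\otimes X$. Hence $\widehat X$ is local and the fibre of $\widehat X\to X\otimes Q_n$ is $(m+n)$-connective. In particular, $\widehat X$ is $m$-connective.

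The fibre $I^{\otimes n}\otimes X$ of $X\to X\otimes Q_n$ also becomes $(m+n)$-connective after tensoring with $H$. Since $n$ is arbitrary, $X\to\widehat X$ becomes an isomorphism after tensoring with $H$, and so $\widehat X\cong LX$. Each homotopy group of $\widehat X$ is a homotopy group of some $X\otimes Q_n$, which proves the last claim. If $X$ is bounded below, then the connectivity of $I^{\otimes n}\otimes X$ tends to infinity, so $X\cong\widehat X$.
\end{proof}

\section{Nullity classes in derived categories}
\label{secalg}
In this section all nullity classes are taken in $\D(R)$. Recall that $k(\p)\otimes_RM$ is a coproduct of shifts of $k(\p)$ for every $M$ in $\D(R)$.

\begin{lem}
Let $M$ be an object of $\D(R)$. Then the following hold:
\begin{itemize}
\item[{\rm (i)}] $\Sigma^d\Gamma_\p M\in\langle k(\p)\otimes_RM\rangle$. In particular, $\Gamma_\p M\in\loc(k(\p))$.
\item[{\rm (ii)}] If $M$ is $n$-connective and lies in $\T_\p$, then $M\in\langle\Sigma^nk(\p)\rangle$.
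\end{itemize}
\label{residue}
\end{lem}
\begin{proof}
An $R$-module that lies in $\T_\p$ is a filtered union of $R_\p$-modules of finite length, so it belongs to $\langle k(\p)\rangle$. This proves (ii) when $M$ is bounded.

The object $\Sigma^h\Gamma_\p R$ is the colimit over $j$ of the Koszul complexes of $R_\p$ on $x_1^j,\dots,x_h^j$. These are bounded, connective and in $\T_\p$. Hence $\Sigma^d\Gamma_\p R\in\langle k(\p)\rangle$, and (i) follows by tensoring with $M$.

For (ii) in general, apply (i) to $M'=\tau_{\ge n+d}M$. We get $\Sigma^dM'\in\langle\Sigma^{n+d}k(\p)\rangle$, that is, $M'\in\langle\Sigma^nk(\p)\rangle$. The cofibre of $M'\to M$ is bounded, so it lies in the same class.
\end{proof}

For a nullity class $\W$, let $f_\W(\p)=\inf\{n\in\Z\mid\Sigma^nk(\p)\in\W\}$. Conversely, for any function $f\colon\Spec R\to\Z\cup\{\pm\infty\}$, define nullity classes
\begin{gather*}
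\W_f=\langle\Sigma^nk(\p)\mid\p\in\Spec R,\ n\in\Z,\ n\ge f(\p)\rangle,\\
\W^f=\{M\mid\pi_n(k(\p)\otimes_RM)=0\text{ for all $\p$ and all $n<f(\p)$}\}.
\end{gather*}
We write $f\sim g$ if $f\le g+c$ and $g\le f+c$ for some integer $c$.

\begin{thm}
Let $f\colon\Spec R\to\Z\cup\{\pm\infty\}$ be any function. Then the following hold:
\begin{itemize}
\item[{\rm (i)}] $\Sigma^d\W^f\subseteq\W_f\subseteq\W^f$.
\item[{\rm (ii)}] A nullity class $\W$ satisfies $f_\W=f$ if and only if $\W_f\subseteq\W\subseteq\W^f$.
\item[{\rm (iii)}] The assignment $\W\mapsto f_\W$ induces a bijection between the equivalence classes of nullity classes, or of $t$-structures, on $\D(R)$ and the functions $\Spec R\to\Z\cup\{\pm\infty\}$ modulo $\sim$.
\end{itemize}
\label{algebraic}
\end{thm}
\begin{proof}
We have $k(\q)\otimes_Rk(\p)=0$ for $\q\ne\p$, while $k(\p)\otimes_Rk(\p)$ is connective with nonzero $\pi_0$. Hence $\Sigma^nk(\p)\in\W^f$ if and only if $n\ge f(\p)$. This gives the second inclusion in (i) and the ``if'' part of (ii).

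If $M\in\W^f$, then $k(\p)\otimes_RM\in\W_f$, so $\Sigma^d\Gamma_\p M\in\W_f$ for all $\p$ by Lemma~\ref{residue}. Thus $\Sigma^dM\in\W_f$ by ($\Gamma$3), which proves (i).

Suppose that $f_\W=f$. Clearly $\W_f\subseteq\W$. If $M\in\W$, then $k(\p)\otimes_RM\in\W$. If its $n$-th homotopy group is nonzero, then it has $\Sigma^nk(\p)$ as a retract, so $n\ge f(\p)$. Thus $M\in\W^f$, which proves (ii).

If $\Sigma^c\W\subseteq\W'$, then $f_{\W'}\le f_\W+c$. Conversely, this inequality implies $\Sigma^{c+d}\W\subseteq\W'$ by (i) and (ii). Since $\W_f$ is an aisle, (iii) follows.
\end{proof}

\begin{rem}
The shift by $d$ is optimal. If $\p$ has height $h$, then $\Gamma_\p R$ lies in $\W^0$ and has nonzero homotopy in degree $-h$, by Grothendieck's non-vanishing theorem, while $\W_0$ consists of connective objects. The same example shows that the theorem fails for every noetherian ring of infinite Krull dimension.
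\end{rem}

Lemma~\ref{residue}(i) and Theorem~\ref{algebraic}(ii) give the following.
\begin{cor}
Let $\W$ be a nullity class with function $f$, and let $M\in\W$. Then $\Sigma^d\Gamma_\p M$ is $f(\p)$-connective if $f(\p)$ is finite, and it is zero if $f(\p)=+\infty$. $\hfill\qed$
\label{bounded}
\end{cor}

The next result will allow us to lift every nullity class from $\D(R)$ to $\T$. The tensor product in its statement is taken over $E$.

\begin{prop}
Let $\W$ be a nullity class and $M$ an object of $\D(R)$. Then $M\in\W$ if and only if $H\otimes M\in\W$.
\label{descent}
\end{prop}
\begin{proof}
In $\D(R)$, the object $M$ is the colimit of its bar resolution, whose terms are
$$
H\otimes H^{\otimes n}\otimes M\cong(H\otimes H^{\otimes n})\otimes_R(H\otimes M).
$$
If $H\otimes M\in\W$, then all these terms lie in $\W$, and so does $M$.

Conversely, let $M\in\W$ and $f=f_\W$. The ring $B=H\otimes H$ is connective with $\pi_0B=R$. For a $B$-module $P$, form $P\otimes_RM$ using the right action of $H$, and view it in $\D(R)$ through the left action. For $P=B$ we obtain $H\otimes M$. It is therefore enough to prove that $P\otimes_RM\in\W$ for $P=\Sigma^i\pi_iB$ with $0\le i<d$, and for $P=\tau_{\ge d}B$.

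In the first case $B$ acts through the multiplication $B\to H$. So $P\otimes_RM$ is the usual tensor product of $M$ with a connective object of $\D(R)$, and it lies in $\W$.

In the second case, consider $k(\p)\otimes_RP$, formed with the left action. It is a $d$-connective $B$-module. Its homotopy groups are $k(\p)$-vector spaces, and the two actions of $R$ on them agree because $\pi_0B=R$. Hence, as an $H$-module for the right action, it lies in $\langle\Sigma^dk(\p)\rangle$ by Lemma~\ref{residue}(ii). It follows that $k(\p)\otimes_RP\otimes_RM$ has no homotopy below degree $f(\p)+d$. Thus $P\otimes_RM\in\Sigma^d\W^f\subseteq\W$ by Theorem~\ref{algebraic}.
\end{proof}

\section{Nullity classes and localizing subcategories of arrows}
Let $\Ar(\T)$ be the stable $\infty$-category of arrows in $\T$. Let $\A_\p$ be its localizing subcategory of arrows $\varphi\colon F\to G$ such that $F,G\in\T_\p$ and $H\otimes\varphi$ is an isomorphism. For $\varphi\in\A_\p$ and $n\in\Z$, let $\Theta_n\varphi$ be the fibre of the composite $F\to G\to\tau_{<n}G$. The functor $\Theta_n\colon\A_\p\to\T_\p$ preserves coproducts, and $\Theta_n\Sigma\varphi\cong\Sigma\Theta_{n-1}\varphi$. If $N$ is the fibre of $\varphi$, then there are natural triangles
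\begin{gather}
N\longrightarrow\Theta_n\varphi\longrightarrow\tau_{\ge n}G\longrightarrow\Sigma N,\label{tri1}\\
\Theta_{n+1}\varphi\longrightarrow\Theta_n\varphi\longrightarrow\Sigma^n\pi_nG\longrightarrow\Sigma\Theta_{n+1}\varphi.\label{tri2}
\end{gather}
Since $H\otimes N=0$, Lemma~\ref{residue}(ii) gives
\begin{equation}
H\otimes\Theta_n\varphi\cong H\otimes\tau_{\ge n}G\in\langle\Sigma^nk(\p)\rangle\quad\text{in }\D(R).
\label{homtheta}
\end{equation}
By Lemma~\ref{completion}, the map $\Theta_n\varphi\to\tau_{\ge n}G$ is the localization $\eta_{\Theta_n\varphi}$. So there is a triangle in $\A_\p$
\begin{equation}
\eta_{\Theta_n\varphi}\longrightarrow\varphi\longrightarrow\id_{\tau_{<n}G}\longrightarrow\Sigma\eta_{\Theta_n\varphi}.
\label{tri3}
\end{equation}
Its third term lies in $\loc(\id_{k(\p)})$, because $\tau_{<n}G$ is the colimit of its bounded covers, and these lie in $\loc(k(\p))$.

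\begin{defn}
A \emph{datum} consists of a nullity class $\W$ in $\D(R)$, with function $f=f_\W$, and for each prime $\p$ a localizing subcategory $\N_\p$ of the following type:
\begin{itemize}
\item[{\rm (i)}] If $f(\p)$ is finite, then $\N_\p\subseteq\A_\p$ and $\id_{k(\p)}\in\N_\p$.
\item[{\rm (ii)}] If $f(\p)=-\infty$, then $\N_\p\subseteq\T_\p$ and $k(\p)\in\N_\p$.
\item[{\rm (iii)}] If $f(\p)=+\infty$, then $\N_\p\subseteq\T_\p$ and $H\otimes\N_\p=0$.
\end{itemize}
\label{datum}
\end{defn}

Let $\U$ be a nullity class in $\T$. Its \emph{restriction} $\W(\U)$ is the nullity class of objects of $\D(R)$ that lie in $\U$. Note that $H\otimes X\in\W(\U)$ for every $X\in\U$. If $f$ is the function of $\W(\U)$, we set
$$
\N_\p(\U)=\begin{cases}
\{\varphi\in\A_\p\mid\Theta_{f(\p)}\varphi\in\U\}&\text{if $f(\p)$ is finite},\\
\U\cap\T_\p&\text{otherwise}.
\end{cases}
$$

\begin{lem}
The classes $\W(\U)$ and $\N_\p(\U)$ form a datum. If $f(\p)$ is finite, then for every $n\in\Z$ we have $\varphi\in\N_\p(\U)$ if and only if $\Theta_n\varphi\in\U^+$.
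\label{isdatum}
\end{lem}
\begin{proof}
Suppose that $f(\p)$ is infinite, and let $X\in\U\cap\T_\p$. If $f(\p)=+\infty$, then $H\otimes X=0$ by Corollary~\ref{bounded}. If $f(\p)=-\infty$, then $H\otimes X\in\loc(k(\p))\subseteq\U$ by Lemma~\ref{residue}. In both cases $H\otimes\Sigma^{-1}X\in\U$, so $\Sigma^{-1}X\in\U$ by Lemma~\ref{hurewicz}. Hence $\U\cap\T_\p$ is localizing and of the required type.

Now suppose that $m=f(\p)$ is finite. Every shift of an $R$-module in $\T_\p$ lies in $\U^+$. So, by \eqref{tri2}, the condition $\Theta_n\varphi\in\U^+$ does not depend on $n$. By \eqref{homtheta} and Lemma~\ref{hurewicz}, it is equivalent to $\Theta_m\varphi\in\U$.

The first form of the condition shows that $\N_\p(\U)$ contains $\id_{k(\p)}$ and is closed under $\Sigma$ and $\Sigma^{-1}$. The second shows that it is closed under coproducts. Finally, let $\varphi'\to\varphi\to\varphi''$ be a cofibre sequence with targets $G'\to G\to G''$. There is a canonical map from the cofibre of $\Theta_0\varphi'\to\Theta_0\varphi$ to $\Theta_0\varphi''$. By \eqref{tri1}, its cofibre is the $R$-module $\operatorname{coker}(\pi_0G\to\pi_0G'')$, which lies in $\U^+$. Hence $\N_\p(\U)$ is closed under cofibres.
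\end{proof}

\begin{thm}
The assignment $\U\mapsto(\W(\U),\N_\p(\U))$ is a bijection between nullity classes in $\T$ and data. The class that corresponds to a datum $(\W,\N_\p)$ consists of the objects $X$ such that:
\begin{itemize}
\item[{\rm (i)}] $H\otimes X\in\W$.
\item[{\rm (ii)}] $\eta_{\Gamma_\p X}\in\N_\p$ whenever $f(\p)$ is finite.
\item[{\rm (iii)}] $\Gamma_\p X\in\N_\p$ whenever $f(\p)$ is infinite.
\end{itemize}
Two nullity classes are equivalent if and only if their functions satisfy $f\sim f'$ and $\N_\p=\N'_\p$ for all $\p$.
\label{main}
\end{thm}
\begin{proof}
Suppose that (i) holds and that $f(\p)$ is finite. By Corollary~\ref{bounded} and Lemma~\ref{completion},
\begin{equation}
L\Sigma^d\Gamma_\p X\text{ is $f(\p)$-connective and lies in }\T_\p.
\label{uniform}
\end{equation}
In particular, $\eta_{\Gamma_\p X}\in\A_\p$.

We first show that a nullity class $\U$ is recovered from its datum by (i)--(iii). Put $Y_\p=\Sigma^d\Gamma_\p X$. If $X\in\U$, then (i) holds and $Y_\p\in\U$ for all $\p$, by ($\Gamma$1). Conversely, these two conditions imply that $\Sigma^dX\in\U$ by ($\Gamma$3), and then that $X\in\U$ by Lemma~\ref{hurewicz}. It remains to translate the condition $Y_\p\in\U$ when (i) holds. If $f(\p)$ is infinite, it says that $Y_\p\in\N_\p(\U)$. If $f(\p)$ is finite, then $\Theta_{f(\p)}\eta_{Y_\p}\cong Y_\p$ by \eqref{uniform}, so it says that $\eta_{Y_\p}\in\N_\p(\U)$. Since $\N_\p(\U)$ is localizing, these are conditions (iii) and (ii).

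Now let $(\W,\N_\p)$ be any datum, and define $\U$ by (i)--(iii). This class is closed under suspensions and extensions, because $X\mapsto\eta_{\Gamma_\p X}$ is an exact functor. Let $X_i$ be a family in $\U$ and let $f(\p)$ be finite. By \eqref{uniform}, the object $\bigoplus_iL\Gamma_\p X_i$ is bounded below, hence local. Therefore the localization map of $\bigoplus_i\Gamma_\p X_i$ is $\bigoplus_i\eta_{\Gamma_\p X_i}$. It follows that $\U$ is closed under coproducts, so it is a nullity class.

Next we check that $\W(\U)=\W$. By Proposition~\ref{descent}, an object $M$ of $\D(R)$ satisfies (i) if and only if $M\in\W$. So we must verify (ii) and (iii) for $M\in\W$. We know that $\Gamma_\p M\in\loc(k(\p))$, which settles the case $f(\p)=-\infty$. If $f(\p)=+\infty$, then $\Gamma_\p M=0$. If $f(\p)$ is finite, then $\Gamma_\p M$ is bounded below, so $\eta_{\Gamma_\p M}\cong\id_{\Gamma_\p M}\in\loc(\id_{k(\p)})\subseteq\N_\p$.

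We now check that $\N_\p(\U)=\N_\p$. Let $f(\p)$ be infinite and $X\in\T_\p$. By ($\Gamma$2), $X\in\U$ if and only if $X\in\N_\p$ and (i) holds. But (i) holds for every $X\in\N_\p$: the object $H\otimes X$ is zero if $f(\p)=+\infty$, and it lies in $\loc(k(\p))\subseteq\W$ if $f(\p)=-\infty$. Now let $m=f(\p)$ be finite and $\varphi\in\A_\p$. The object $\Theta_m\varphi$ satisfies (i) by \eqref{homtheta}. By ($\Gamma$2), it lies in $\U$ if and only if $\eta_{\Theta_m\varphi}\in\N_\p$. By \eqref{tri3}, this happens if and only if $\varphi\in\N_\p$. This proves the bijection.

If $\U$ and $\U'$ are equivalent, then so are their restrictions, and $f\sim f'$. They also have the same $\U^+$, which determines the $\N_\p$ by Lemma~\ref{isdatum}. Conversely, if $f\sim f'$, then the restrictions are equivalent by Theorem~\ref{algebraic}. If moreover the $\N_\p$ agree, then (i)--(iii) show that $\U$ and $\U'$ are equivalent.
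\end{proof}

The nullification functors $P_A$ correspond to the data that are generated by sets.

\begin{prop}
A nullity class $\U$ is generated by a set if and only if $\W(\U)$ and all the $\N_\p(\U)$ are generated by sets. More precisely, if $\U=\langle A\rangle$, then the following hold:
\begin{itemize}
\item[{\rm (i)}] $\W(\U)=\langle H\otimes A\rangle$ and $f(\p)=\inf\{n\mid\pi_n(k(\p)\otimes A)\ne0\}$.
\item[{\rm (ii)}] $\N_\p(\U)$ is $\loc(\id_{k(\p)},\eta_{\Gamma_\p A})$ if $f(\p)$ is finite, and $\loc(\Gamma_\p A)$ otherwise.
\end{itemize}
\label{sets}
\end{prop}
\begin{proof}
Let $\U=\langle A\rangle$. The objects $X$ with $H\otimes X\in\langle H\otimes A\rangle$ form a nullity class containing $A$. So Proposition~\ref{descent} gives $\W(\U)\subseteq\langle H\otimes A\rangle$, and the other inclusion is clear. The formula for $f$ follows from Theorem~\ref{algebraic}(ii).

The subcategories in (ii), together with $\W(\U)$, form a datum. Indeed, if $f(\p)=-\infty$, then a shift of $k(\p)$ is a retract of $k(\p)\otimes\Gamma_\p A$. By Theorem~\ref{main}, the class of this datum contains $A$ and is contained in $\U$, so it is $\U$.

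Conversely, suppose that the datum of $\U$ is generated by sets. Let $\U'\subseteq\U$ be generated by the generators of $\W(\U)$, by the objects $\Theta_{f(\p)}\varphi$ for generators $\varphi$ of $\N_\p(\U)$ when $f(\p)$ is finite, and by all shifts of generators of $\N_\p(\U)$ otherwise. Then $\U'$ has the same datum as $\U$, so $\U'=\U$.
\end{proof}

\begin{prop}
Let $\U$ be a nullity class with datum $(\W,\N_\p)$. Then the following hold:
\begin{itemize}
\item[{\rm (i)}] If $\U$ is an aisle, then so is $\W$, and restriction is an equivalence from the heart of $\W$ to the heart of $\U$.
\item[{\rm (ii)}] If $\W$ is an aisle and every $\N_\p$ is generated by a set, then $\U$ is an aisle.
\end{itemize}
\label{aisles}
\end{prop}
\begin{proof}
Since $H\otimes\U\subseteq\W$, restriction sends $\W^\perp$ into $\U^\perp$.

For (i), note that the inclusion $\U\to\T$ is linear over the connective $E$-modules. Hence its right adjoint lifts to $H$-modules \cite[\S7.3.2]{Lur17}, and this gives a right adjoint to $\W\to\D(R)$. Thus $\W$ is an aisle and restriction is $t$-exact. On hearts, its left adjoint sends $X$ to the zeroth $\W$-truncation of $H\otimes X$. The unit of this adjunction is an isomorphism, because the fibre $I\otimes X$ of $X\to H\otimes X$ lies in $\Sigma\U$. Since restriction is conservative, it is an equivalence on hearts.

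For (ii), let $\U'$ be the class of the datum $(\W_f,\N_\p)$. It is an aisle by Proposition~\ref{sets}, and $\Sigma^d\U\subseteq\U'\subseteq\U$. So every $X$ has a map $X\to V$ with fibre in $\U$ and $V\in(\Sigma^d\U)^\perp$. We lower the exponent one step at a time. Suppose that $V\in(\Sigma^{j+1}\U)^\perp$ with $j\ge0$. In the cofibre sequence
$$
F(H,V)\longrightarrow V\longrightarrow F(I,V),
$$
the last term lies in $(\Sigma^j\U)^\perp$, since $I\otimes\U\subseteq\Sigma\U$. Choose a cofibre sequence $M'\to F(H,V)\to M''$ in $\D(R)$ with $M'\in\Sigma^j\W$ and $M''\in(\Sigma^j\W)^\perp$. The cofibre $V'$ of $M'\to V$ is an extension of $F(I,V)$ by $M''$, so $V'\in(\Sigma^j\U)^\perp$. The fibre of $X\to V'$ is still in $\U$, because $M'\in\U$. After $d$ steps we reach $\U^\perp$.
\end{proof}

\section{Non-degenerate $t$-structures}
The localizing subcategories of $\Ar(\T)$ are constrained by the following observation.

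\begin{lem}
Let $\N$ be a localizing subcategory of $\Ar(\T)$. If $\varphi\colon F\to G$ and $\varphi'\colon F'\to G'$ are in $\N$, then so is the identity of $F\otimes G'$.
\label{compose}
\end{lem}
\begin{proof}
For composable maps $\alpha\colon X\to Y$ and $\beta\colon Y\to Z$, the square
$$
\xymatrix{
\alpha\ar[r]^-{(1,\beta)}\ar[d]_{(\alpha,1)}&\beta\alpha\ar[d]^{(\alpha,1)}\\
\id_Y\ar[r]_-{(1,\beta)}&\beta
}
$$
is a pushout in $\Ar(\T)$, since two parallel sides are identities on sources and the other two are identities on targets. So $\beta\alpha\oplus\id_Y$ is an extension of $\beta$ by $\alpha$. If $\alpha$ and $\beta$ lie in $\N$, it follows that $\id_Y\in\N$. Apply this to $\alpha=F\otimes\varphi'$ and $\beta=\varphi\otimes G'$, which lie in $\N$ because $\T=\loc(E)$.
\end{proof}

\begin{defn}
A nullity class $\U$ is \emph{non-degenerate} if $\bigcap_n\Sigma^n\U=0$ and $\loc(\U)=\T$.
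\end{defn}

If $\U$ is generated by a set, then the second condition is equivalent to $\bigcap_n\Sigma^n\U^\perp=0$, and we recover the notion of \cite{BBD82}.

\begin{thm}
Restriction is a bijection between the non-degenerate nullity classes in $\T$ and those in $\D(R)$. The latter are the classes $\W$ for which $f_\W$ takes only finite values. The inverse sends $\W$ to
$$
\U=\{X\mid H\otimes X\in\W\text{ and $\Gamma_\p X$ is bounded below for every $\p$}\}.
$$
Moreover, $\U$ is an aisle if and only if $\W$ is an aisle.
\label{nondeg}
\end{thm}
\begin{proof}
Let $\U$ be non-degenerate, with datum $(\W,\N_\p)$. If $f(\p)=-\infty$, then $k(\p)\in\bigcap_n\Sigma^n\U$. If $f(\p)=+\infty$, then $k(\p)\otimes X=0$ for all $X\in\U$, and hence for $X=E$. Both are impossible, so $f$ takes finite values.

Let $\varphi\colon F\to G$ be in $\N_\p$, with fibre $N$. For $X\in\U$, the arrow $\eta_{\Gamma_\p X}$ lies in $\N_\p$. By Lemma~\ref{compose}, so does the identity of $\Gamma_\p X\otimes G\cong X\otimes G$. The objects $X$ with $\id_{X\otimes G}\in\N_\p$ form a localizing subcategory, which contains $\U$ and hence $E$. Thus $\id_G\in\N_\p$. The fibre of $\varphi\to\id_G$ is the arrow $N\to0$, so all shifts of this arrow lie in $\N_\p$. Applying $\Theta_{f(\p)}$, we find that all shifts of $N$ lie in $\U$. Therefore $N=0$.

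So $\N_\p$ consists of isomorphisms. In particular, $\id_{\Gamma_\p X}\cong\eta_{\Gamma_\p X}\in\N_\p$ for all $X\in\U$, and hence $\id_{\Gamma_\p X}\in\N_\p$ for all $X\in\T$. Thus $\N_\p$ is the class of all isomorphisms in $\T_\p$. By Theorem~\ref{main}, Lemma~\ref{completion} and \eqref{uniform}, the class $\U$ is given by the displayed formula.

Conversely, let $\W$ be such that $f=f_\W$ takes finite values, and let each $\N_\p$ be the class of all isomorphisms in $\T_\p$. The corresponding class $\U$ is given by the formula and has restriction $\W$. It contains $\Sigma^{f(\p)+d}\Gamma_\p$ by ($\Gamma$1) and Lemma~\ref{residue}(ii), so $\loc(\U)=\T$ by ($\Gamma$3). If $X\in\bigcap_n\Sigma^n\U$, then each $\Gamma_\p X$ is bounded below, and $H\otimes\Gamma_\p X=0$ by Corollary~\ref{bounded}. Hence every $\Gamma_\p X$ vanishes and $X=0$. So $\U$ is non-degenerate.

The case $E=H$ of what we have proved identifies the non-degenerate classes in $\D(R)$. The last assertion follows from Proposition~\ref{aisles}, since $\N_\p=\loc(\id_{\Gamma_\p})$.
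\end{proof}

\begin{cor}
The standard $t$-structure is the only non-degenerate $t$-structure on $\T$ whose heart contains all $R$-modules.
\end{cor}
\begin{proof}
Let $\U$ be the aisle of such a $t$-structure. Restriction is $t$-exact and conservative, so the heart of $\W=\W(\U)$ contains all $R$-modules. Then $\W$ contains all connective objects, since $R\in\W$. If $M\in\D(R)$ has $\pi_nM\ne0$ with $n<0$, then there is a nonzero map $M\to\Sigma^nJ$ for some injective module $J$. Since $\Sigma^nJ\in\W^\perp$, we get $M\notin\W$. So $\W$ is the standard aisle, and Theorem~\ref{nondeg} applies.
\end{proof}

\section{Cellularization of ring structures}
Let $\C(A)$ be the class of $A$-cellular objects, which is the closure of $A$ under colimits \cite[Ch.~5]{Hir03}. The functor $\Cell_A$ is right adjoint to its inclusion. We say that $\Cell_A$ and $\Cell_{A'}$ are \emph{equivalent} if $\C(A)$ and $\C(A')$ are equivalent. The following well-known fact allows us to apply our results to these functors.

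\begin{lem}
For every $A$ in $\T$, we have $\Sigma\langle A\rangle\subseteq\C(A)\subseteq\langle A\rangle$.
\label{cellnull}
\end{lem}
\begin{proof}
The second inclusion is clear. Let $g$ be an $A$-cellular equivalence, that is, a map for which $\pi_kF(A,g)$ is an isomorphism for all $k\ge0$. Its fibre $V$ lies in $\langle A\rangle^\perp$. If $U\in\Sigma\langle A\rangle$, then $\pi_kF(U,V)=0$ for $k\ge-1$, so $\pi_kF(U,g)$ is an isomorphism for $k\ge0$. This means that $U$ is $A$-cellular.
\end{proof}

Combining this with Theorems~\ref{algebraic} and~\ref{main} and Proposition~\ref{sets}, we obtain the following.

\begin{cor}
Up to equivalence, the cellularization functors on $\T$ are classified by a function $f\colon\Spec R\to\Z\cup\{\pm\infty\}$ modulo $\sim$, together with set-generated localizing subcategories $\N_\p$ as in Definition~\ref{datum}. On $\D(R)$ they are classified by $f$ modulo $\sim$ alone. $\hfill\qed$
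\end{cor}

Sufficient conditions for $\Cell_A$ to preserve a given ring were found in \cite[\S5]{Gut12}. We can now describe the functors that preserve all rings. The equivalence of the three conditions below is formal, and the last assertion is the classification.

\begin{thm}
Let $A$ be any object in $\T$. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] For every ring $\Lambda$ in the homotopy category of $\T$, the object $\Cell_A\Lambda$ has a ring structure such that $\Cell_A\Lambda\to\Lambda$ is a ring map.
\item[{\rm (ii)}] $\C(A)$ contains $E$ and is closed under tensor products.
\item[{\rm (iii)}] $\Cell_A$ is lax symmetric monoidal, with monoidal augmentation.
\end{itemize}
These conditions hold for $A=E\oplus B$ whenever $\Sigma B\cong B$. Conversely, if they hold, then there is an object $B$ with $\Sigma B\cong B$ such that
$$
\Sigma^d\langle A\rangle\subseteq\langle E\oplus B\rangle\subseteq\langle A\rangle.
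$$
In particular, $\Cell_A$ is equivalent to $\Cell_{E\oplus B}$.
\label{rings}
\end{thm}
\begin{proof}
If (ii) holds, then the inclusion of $\C(A)$ is symmetric monoidal, and its right adjoint is lax symmetric monoidal \cite[\S7.3.2]{Lur17}. This gives (iii), which implies (i).

Assume (i). Taking $\Lambda=E$ shows that $E$ is a retract of $\Cell_AE$. For $X,Y\in\C(A)$, let $\Lambda=(E\oplus X)\otimes(E\oplus Y)$ be the tensor product of the trivial square-zero extensions. The inclusions of $X$ and $Y$ lift to $\Cell_A\Lambda$, and the product of the lifts is a lift of the inclusion of $X\otimes Y$. So $X\otimes Y$ is a retract of $\Cell_A\Lambda$, which proves (ii).

If $\Sigma B\cong B$, then $B\otimes X\in\C(B)$ for all $X$, because the shifts of $E$ generate $\T$ under colimits. Hence $A=E\oplus B$ satisfies $A\otimes A\in\C(A)$, and (ii) follows.

Finally, assume (ii). Then $\U=\langle A\rangle$ contains all connective objects and is closed under tensor products. In particular, $f(\p)\le0$. If $\Sigma^{-1}k(\p)\in\U$, then $\U$ contains $\Sigma^{-n}k(\p)^{\otimes n}$ and its retract $\Sigma^{-n}k(\p)$ for all $n\ge1$. Hence $f(\p)$ is $0$ or $-\infty$.

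Let $Y_\p=\Sigma^d\Gamma_\p A\in\U$. If $f(\p)=-\infty$, put $N_\p=Y_\p$. All its shifts lie in $\U$ by Lemma~\ref{isdatum}. If $f(\p)=0$, let $N_\p$ be the fibre of $Y_\p\to LY_\p$. By \eqref{uniform}, $LY_\p$ is connective, so $N_\p\in\U^+$. Since $H\otimes N_\p=0$, all shifts of $N_\p$ lie in $\U$ by Lemma~\ref{hurewicz}. Let $B=\bigoplus_\p\bigoplus_{n\in\Z}\Sigma^nN_\p$. Then $E\oplus B\in\U$, and every $Y_\p$ lies in $\langle E\oplus B\rangle$. So does $\Sigma^dA$, by ($\Gamma$3).
\end{proof}

\section{Periodic objects and their truncations}
We say that $\T$ is \emph{stratified} if it is generated, as a localizing subcategory, by a set of minimal nonzero localizing subcategories. We call these the \emph{strata}. In this case the data of Theorem~\ref{main} can be listed.

Assume that $\T$ is stratified. Distinct strata satisfy $\K\otimes\K'\subseteq\K\cap\K'=0$. Every nonzero object $X$ has nonzero tensor product with some stratum, since the strata generate $E$. If $X\in\K$, that stratum is $\K$, and so $X\otimes Y\ne0$ for all nonzero $Y\in\K$.

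By ($\Gamma$3) and minimality, each stratum $\K$ is contained in a unique $\T_\p$, and we say that it lies \emph{over} $\p$. If $H\otimes\K\ne0$, then $k(\p)\otimes\K\ne0$ by Lemma~\ref{residue}(i), and so $\K=\loc(k(\p))$. The remaining strata satisfy $H\otimes\K=0$, and we call them \emph{periodic}. For a periodic stratum over $\p$ we have $\Ar(\K)\subseteq\A_\p$.

\begin{lem}
For a stratum $\K$, the category $\Ar(\K)$ has exactly five localizing subcategories: zero, the arrows $F\to0$, the isomorphisms, the arrows $0\to G$, and $\Ar(\K)$ itself.
\label{five}
\end{lem}
\begin{proof}
Let $\N\subseteq\Ar(\K)$ be localizing. By minimality, if $\N$ contains a nonzero arrow of one of the three middle types, then it contains all arrows of that type. Any two of the types generate $\Ar(\K)$, because every $\varphi\colon F\to G$, and in particular every identity, is an extension of $F\to0$ by $0\to G$.

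Suppose that $\N$ contains an arrow $\varphi\colon F\to G$ of none of the three types. Then $F$, $G$ and the fibre $N$ of $\varphi$ are nonzero. So $F\otimes G\ne0$, and $\N$ contains all isomorphisms by Lemma~\ref{compose}. It then contains the fibre $N\to0$ of $\varphi\to\id_G$, and hence $\N=\Ar(\K)$.
\end{proof}

\begin{thm}
Let $\T$ be stratified. The nullity classes in $\T$ correspond bijectively to the pairs $(\W,\sigma)$, where $\W$ is a nullity class in $\D(R)$ and $\sigma$ assigns to each periodic stratum $\K$, lying over $\p$ say,
\begin{itemize}
\item[{\rm (i)}] one of the five localizing subcategories of $\Ar(\K)$, if $f_\W(\p)$ is finite;
\item[{\rm (ii)}] one of the two subcategories $0$ and $\K$, if $f_\W(\p)$ is infinite.
\end{itemize}
The class is an aisle if and only if $\W$ is an aisle. Two classes are equivalent if and only if $f_\W\sim f_{\W'}$ and $\sigma=\sigma'$.
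\label{strat}
\end{thm}
\begin{proof}
Let $f_\W(\p)$ be finite. Given $\N_\p$, put $\sigma(\K)=\N_\p\cap\Ar(\K)$. Every $\varphi\in\A_\p$ lies in the localizing subcategory generated by the arrows $\varphi\otimes K$, where $K$ runs over generators of the strata over $\p$. The arrow $\varphi\otimes k(\p)$ is an isomorphism between coproducts of shifts of $k(\p)$, so it always lies in $\N_\p$. Hence
$$
\N_\p=\{\varphi\in\A_\p\mid\varphi\otimes\K\subseteq\sigma(\K)\text{ for all periodic strata $\K$ over $\p$}\}.
$$
Conversely, for any $\sigma$ this formula defines a localizing subcategory that contains $\id_{k(\p)}$. Its intersection with $\Ar(\K)$ is $\sigma(\K)$, because distinct strata annihilate each other.

If $f_\W(\p)$ is infinite, the same argument shows that $\N_\p$ is generated by an arbitrary set of periodic strata over $\p$, together with $k(\p)$ when $f_\W(\p)=-\infty$. In all cases $\N_\p$ is generated by a set. The result follows from Theorem~\ref{main}, Proposition~\ref{aisles} and Lemma~\ref{five}.
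\end{proof}

To read off $\sigma(\K)$ from $\U$ when $m=f(\p)$ is finite, choose a nonzero $K\in\K$. The functor $\Theta_m$ sends the arrows $K\to0$, $\id_K$ and $0\to K$ to
$$
K,\qquad\tau_{\ge m}K,\qquad\Sigma^{-1}\tau_{<m}K.
$$
The five values of $\sigma(\K)$ say that $\U$ contains none, exactly one, or all three of these objects.

\subsection{Regular ring spectra}
Suppose that $\pi_*E$ is noetherian, concentrated in even degrees and regular. By \cite{DS16}, $\T$ is stratified, with one stratum for each homogeneous prime of $\pi_*E$. A stratum is periodic when some element of positive degree acts invertibly on it. So the periodic strata are the points of $\Proj\pi_*E$, and Theorem~\ref{strat} describes all $t$-structures on $\T$ in terms of those on $\D(R)$.

For connective complex $K$-theory $ku$ there is one periodic stratum over each point of $\Spec\Z$, generated by $KU/p$ or by $KU_\Q$. Thus exactly $2^{\aleph_0}$ $t$-structures on $ku$-modules restrict to the standard one on $\D(\Z)$, with five choices at each point. Only one of them is non-degenerate, by Theorem~\ref{nondeg}.

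For $\pi_*E=k[v]$, where $k$ is a field and $|v|=2$, there is a single periodic stratum. Apart from the four localizing subcategories, there are exactly five nullity classes up to shift. They are generated by $k$ and, respectively, nothing else, $E[v^{-1}]$, $E$, $\Sigma^{-1}E/v^\infty$, or all three of these objects.

\subsection{Spectra}
Let $E$ be the sphere spectrum, so that $R=\Z$ and $d=1$. By Theorem~\ref{nondeg}, the non-degenerate $t$-structures on spectra are those with aisles
$$
\{X\mid H\Z\wedge X\in\W\text{ and $X/p$ is bounded below for every prime $p$}\},
$$
where $\W$ is a non-degenerate aisle in $\D(\Z)$. Up to equivalence, they correspond to the functions $\Spec\Z\to\Z$ modulo bounded functions.

Without non-degeneracy the arrow categories cannot be avoided. Fix a prime $p$, and let $K(n)$ be the Morava $K$-theories at $p$, with connective covers $k(n)$. For a set $J$ of positive integers, let
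$$
\U_J=\langle H\Z,\ K(n)\ (n\ge1),\ k(n)\ (n\in J)\rangle.
$$

\begin{prop}
The aisles $\U_J$ are pairwise inequivalent. They all restrict to the standard aisle of $\D(\Z)$, and their heart is the category of abelian groups. Moreover, neither $\loc(\U_J)$ nor $\bigcap_i\Sigma^i\U_J$ depends on $J$.
\label{morava}
\end{prop}
\begin{proof}
We use that $H\Z\wedge K(n)=0$ and that $K(n)\wedge K(m)=0$ for $n\ne m$ \cite{Rav84}. The restriction is standard by Proposition~\ref{sets}, and the heart is given by Proposition~\ref{aisles}. Let $\mathcal L=\loc(K(n)\mid n\ge1)$. Since $\tau_{<0}K(n)\in\loc(H\Z/p)$, we have $\loc(\U_J)=\loc(H\Z,\mathcal L)$.

By Proposition~\ref{sets}, $\N_{(p)}$ is generated by the identity of $H\Z/p$, the arrows $K(n)\to0$ for $n\ge1$, and the identities of $k(n)$ for $n\in J$. If $n\notin J$, then the targets of these generators are $K(n)$-acyclic, and hence so are the targets of all arrows in $\N_{(p)}$. As $K(n)\wedge k(n)\ne0$, we find that $\id_{k(n)}\in\N_{(p)}$ if and only if $n\in J$. So the $\U_J$ are pairwise inequivalent by Theorem~\ref{main}.

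The fibres of the generators of $\N_{(p)}$ lie in $\mathcal L$, and for $\q\ne(p)$ the class $\N_\q$ consists of isomorphisms. If $X\in\bigcap_i\Sigma^i\U_J$, then $H\Z\wedge X=0$, so $\eta_{\Gamma_\q X}$ is the arrow $\Gamma_\q X\to0$ for every $\q$. By Theorem~\ref{main}, $\Gamma_{(p)}X\in\mathcal L$ and $\Gamma_\q X=0$ for $\q\ne(p)$. Hence $\bigcap_i\Sigma^i\U_J=\mathcal L$.
\end{proof}

\end{document}
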